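# A short proof of the optimal rate in the mean central limit theorem for stationary sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dedecker and Rio obtained the rate $n^{-1/2}$ for the minimal $\mathbb L^1$ distance in the central limit theorem, under projective criteria or weak dependence conditions. We give a short and self-contained proof of their theorem, based on one covariance identity and on the heat equation.

**Résumé.** Nous donnons une preuve courte du théorème de Dedecker et Rio sur la vitesse $n^{-1/2}$ dans le théorème limite central en moyenne. Elle repose sur une identité de covariance et sur l'équation de la chaleur.

*MSC:* 60F05

*Keywords:* Mean central limit theorem; Wasserstein distance; Stationary sequences; Projective criteria; Weak dependence

## 1. Introduction

Consider a stationary sequence $(X_i)_{i\in\mathbb Z}$ of centered real random variables, with partial sums $S_n=X_1+\cdots+X_n$, and a standard normal variable $Y$. Write $d_1(A,B)$ for the supremum of $\mathbb Ef(A)-\mathbb Ef(B)$ over the 1-Lipschitz functions $f$. For independent variables in $\mathbb L^3$ with variance $\sigma^2>0$, Esseen [8] showed that
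$$\sup_{n\ge1}d_1(S_n,\sigma\sqrt n\,Y)<\infty. \tag{1.1}$$

Pène [13] proved (1.1) for bounded dependent variables, by adapting the induction of Bergström [1], Bolthausen [2] and Rio [16]. The unbounded case is the main theorem of Dedecker and Rio ([6], Theorem 3.1). Their proof starts from a Taylor decomposition with nine terms. It compares $S_n$ with a sum of independent variables having prescribed third moments, and ends with a nonuniform Berry–Esseen bound. The matching of third moments is used again in [4] for the quadratic cost.

Related bounds have been obtained under $\mathbb L^p$ projective criteria [3], by Stein's method [9, 12, 19], for Markov chains [20] and for functions of independent innovations [10]. The hypotheses of these papers differ from those of [6], which control the future only through products of at most three variables. We know of no other proof of the full theorem.

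Our proof has three ingredients.

1. We interpolate the partial sums linearly. Taylor's formula is then replaced by one exact covariance identity, which we iterate.
2. We apply the resulting estimate first to the third derivative of the smoothed test function, and then to the function itself. This removes the usual logarithm, with no moment matching, no induction on $n$ and no result for independent variables.
3. We truncate the sequence once, at a bounded total cost in $\mathbb L^1$. The two hypotheses of the theorem then lead to the same computation.

Several of the tools are classical. The use of the heat equation goes back to Kolmogorov and Petrovsky (see [11]). Telescoping a covariance along the past is the method of [5, 6, 17], and the nested centered products below are Statulevičius's centered moments [18]. That the third derivative is small on average also underlies Bergström's induction. The function $R$ and the truncation levels come from [7, 15], and were used in [6]. The inequality in the Appendix is a variant of those in [14] and [6].

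Section 2 contains the statements. The main theorem is proved in Section 3 and the Appendix. Section 4, which is not needed for it, treats the companion result for martingales ([6], Theorem 3.2).

## 2. Optimal rates for stationary sequences

Let $T$ be a bijective, bimeasurable, measure-preserving map of $(\Omega,\mathcal A,\mathbb P)$. Let $\mathcal M_0$ be a $\sigma$-algebra such that $\mathcal M_i=T^{-i}(\mathcal M_0)$ is nondecreasing in $i$, and put $E_i=\mathbb E(\cdot\,|\mathcal M_i)$. We take $X_i=X_0\circ T^i$, with $X_0$ centered and $\mathcal M_0$-measurable. We write $Z^\circ=Z-\mathbb EZ$, and $E_i Z^\circ$ means $E_i(Z^\circ)$.

### 2.1. Stationary sequences

***Definition 2.1.*** For $1\le p<q$, let
$$\theta_{p,q}(j)=\sup\big\|X_{i_1}\cdots X_{i_p}E_{i_p}(X_{i_{p+1}}\cdots X_{i_q})^\circ\big\|_1,$$
the supremum being over $i_1\le\cdots\le i_q$ with $i_{p+1}-i_p\ge j$.

***Definition 2.2.*** For $\xi_0$ real and $\mathcal M_0$-measurable, and $\xi_i=\xi_0\circ T^i$, let
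$$\alpha_{3,\xi}(j)=\max_{1\le l\le3}\ \sup_{j\le i_1<\cdots<i_l}\ \sup_{y\in\mathbb R^l}\Big\|E_0\Big(\prod_{m=1}^l(\mathbf 1_{\xi_{i_m}\le y_m})^\circ\Big)^\circ\Big\|_1 .$$

***Definition 2.3.*** For $V\ge0$ and $u\ge0$, let $Q_V(u)=\inf\{y\ge0:\mathbb P(V>y)\le u\}$.

**Theorem 2.1.** *Assume one of the following conditions.*

(a) *$X_0\in\mathbb L^4$ and $\sum_{j\ge1}j\,\theta_{p,q}(j)<\infty$ for $1\le p<q\le4$.*

(b) *$X_0=(f_1-f_2)(\xi_0)$, where $f_1,f_2$ are nondecreasing and $f_1(\xi_0),f_2(\xi_0)\in\mathbb L^3$, and the function $Q_*=\max(Q_{|f_1(\xi_0)|},Q_{|f_2(\xi_0)|})$ satisfies*
$$\sum_{j\ge1}j\int_0^{\alpha_{3,\xi}(j)}Q_*^3(u)\,du<\infty. \tag{2.1}$$

*Then $\sigma^2=\mathbb EX_0^2+2\sum_{j\ge1}\mathbb E(X_0X_j)$ converges absolutely, and (1.1) holds if $\sigma>0$.*

***Remark 2.1.*** This is Theorem 3.1 of [6], except that condition (a) there also involves three coefficients with $p=0$. We do not need them.

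### 2.2. Martingale difference sequences

**Theorem 2.2.** *Suppose that $E_0X_1=0$ and $\mathbb EX_0^2=\sigma^2$. Then (1.1) holds under either of the following conditions.*

(a) *$X_0\in\mathbb L^4$ and*
$$\sum_{j\ge1}\Big(\|(X_0^2\vee1)E_0(X_j^2)^\circ\|_1+\frac1j\sum_{i=1}^j\|X_{-i}X_0E_0(X_j^2)^\circ\|_1\Big)<\infty, \tag{2.2}$$
$$\sum_{j\ge1}\frac1j\sum_{i=\lfloor j/2\rfloor}^j\|(|X_0|\vee1)E_0(X_iX_j^2)^\circ\|_1<\infty. \tag{2.3}$$

(b) *Condition* (b) *of Theorem 2.1 holds without the factor $j$ in (2.1).*

## 3. Proof of Theorem 2.1

We discard the trivial case $X_0=0$. The notation $A\ll B$ means $A\le CB$, where $C$ does not depend on $n$, on the time variables or on the test functions.

***Notation 3.1.*** Fix $n$, and let $U_1,\dots,U_n$ be centered variables in $\mathbb L^3$, adapted to $(\mathcal M_k)$. They need not be stationary. Set
$$x_t=U_{\lceil t\rceil},\qquad W_t=\int_0^tx_s\,ds,\qquad v(t)=\mathbb EW_t^2,\qquad r=r(t)=2\sqrt{n-t+1}.$$
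Thus $r\ge2$ on $[0,n]$, and $dt=-\frac12r\,dr$. Let $\mathcal C_r$ be the class of smooth functions $\varphi$ with $\|\varphi^{(j)}\|_\infty\le r^{1-j}$ for $1\le j\le5$.

### 3.1. A smoothing argument

**Proposition 3.1.** *Let $\sigma>0$. Suppose that, for $t\in[0,n]$,*
$$|v(n)-v(t)-\sigma^2(n-t)|\le Kr(t). \tag{V}$$
*Suppose also that, for noninteger $t$ and every $\varphi\in\mathcal C_{r(t)}$,*
$$\big|\mathbb E(x_t\varphi'(W_t))-\tfrac12v'(t)\,\mathbb E\varphi''(W_t)\big|\le K|\mathbb E\varphi'''(W_t)|+\varepsilon(t), \tag{G}$$
*where $\varepsilon\ge0$ and $\int_0^n\varepsilon(t)\,dt\le K$. Then $d_1(W_n,\sigma\sqrt n\,Y)$ is bounded by a constant depending only on $K$ and $\sigma$.*

**Proof.** Let $M=\sigma^2+2K^2/\sigma^2$ and $b(t)=v(n)-v(t)+M$. By (V), $b(t)\ge\sigma^2r^2/8$. For a 1-Lipschitz function $f$, put
$$f_t(y)=\mathbb Ef(y+\sqrt{b(t)}\,Y),\qquad A_i(t)=\mathbb Ef_t^{(i)}(W_t).$$
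Placing one derivative on $f$ and the others on the Gaussian density gives $\|f_t^{(j)}\|_\infty\ll r^{1-j}$ for $1\le j\le8$.

The heat equation reads $\partial_tf_t=-\frac12v'(t)f_t''$. Hence, for noninteger $t$, $|A_i'(t)|$ is the left side of (G) with $\varphi=f_t^{(i)}$. For $i\in\{0,3\}$, a fixed multiple of $r^if_t^{(i)}$ lies in $\mathcal C_r$. Therefore
$$|A_i'(t)|\ll|A_{i+3}(t)|+r^{-i}\varepsilon(t),\qquad i=0,3. \tag{3.1}$$

Take first $i=3$. Since $|A_6|\ll r^{-5}$, $|A_3(0)|\ll1/n$ and $r$ is decreasing, integration over $[0,t]$ gives
$$|A_3(t)|\ll n^{-1}+r(t)^{-3}.$$
So $\int_0^n|A_3(t)|\,dt\ll1$, and (3.1) with $i=0$ gives $|A_0(n)-A_0(0)|\ll1$.

Finally, $A_0(n)$ is within $\sqrt M$ of $\mathbb Ef(W_n)$. Also $A_0(0)=\mathbb Ef(\sqrt{b(0)}\,Y)$, and $|\sqrt{b(0)}-\sigma\sqrt n|\ll1$ by (V) at $t=0$. □

### 3.2. A decomposition

Let $g$ have a bounded continuous derivative, and let $Z$ and the products $ZU_k$ be integrable. The fundamental theorem of calculus gives
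$$\operatorname{Cov}(Z,g(W_t))=\operatorname{Cov}(Z,g(W_s))+\int_s^t\mathbb E\big(Z^\circ x_u\,g'(W_u)\big)\,du. \tag{3.2}$$
We use this with $s=0$, in which case the first term on the right vanishes.

Suppose from now on that the $U_k$ are in $\mathbb L^4$. For $t=t_1>t_2>t_3>t_4>0$, put $k_i=\lceil t_i\rceil$, $\delta_i=t_i-t_{i+1}$ and
$$Z_1=x_{t_1},\qquad Z_{q+1}=x_{t_{q+1}}Z_q^\circ,\qquad\rho_q=\|E_{k_q}Z_q\|_1,$$
$$c_q=\mathbb E\big(Z_q\varphi^{(q)}(W_{t_q})\big),\qquad e_q=\mathbb E(Z_q)\,\mathbb E\varphi^{(q)}(W_{t_q}).$$
Since $W_{t_q}$ is $\mathcal M_{k_q}$-measurable, $|c_q|$ and $|e_q|$ are at most $\|\varphi^{(q)}\|_\infty\rho_q$. Moreover $e_1=0$, and (3.2) says that
$$c_q=e_q+\int_0^{t_q}c_{q+1}\,dt_{q+1},\qquad q=1,2,3.$$

Fix $l\ge0$, and iterate this identity until a gap exceeds $l$ or $q$ reaches 4. We get
$$\begin{aligned}\mathbb E(x_t\varphi'(W_t))&=\int e_2+\int_{\delta_1,\delta_2\le l}e_3+\int_{\delta_1>l}(c_2-e_2)+\int_{\delta_1\le l<\delta_2}c_3+\int_{\delta_1,\delta_2\le l}c_4\\&=:J_1+J_2+J_3+J_4+J_5.\end{aligned} \tag{3.3}$$
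Here and below, a term of index $q$ is integrated with respect to $dt_2\cdots dt_q$ over $t>t_2>\cdots>t_q>0$. Note also that $\frac12v'(t)=\mathbb E(x_tW_t)=\int\mathbb EZ_2$.

### 3.3. Control of the five terms

***Notation 3.2.*** Let $(\alpha(j))_{j\ge0}$ be nonnegative and nonincreasing, with $\alpha(0)>0$. Let $Q:[0,\infty)\to[1,\infty]$ be nonincreasing and right-continuous. Define
$$N(u)=\#\{j\ge0:\alpha(j)>u\},\qquad R=NQ,\qquad I=\int_0^\infty N^2Q^3\,du.$$
For $r>0$, let
$$w_r=\inf\{u\ge0:R(u)\le r\},\qquad l_r=N(w_r),\qquad a_r=Q(w_r).$$
By right-continuity, $l_ra_r\le r$, and $u<w_r$ if and only if $R(u)>r$. The level $a_r$ is nondecreasing in $r$.

Given functions $Q_k$ with $1\le Q_k\le Q$, we consider the following condition: for $1\le p<q\le4$ and $i_1\le\cdots\le i_q$,
$$\big\|U_{i_1}\cdots U_{i_p}E_{i_p}(U_{i_{p+1}}\cdots U_{i_q})^\circ\big\|_1\ll\int_0^{\alpha(i_{p+1}-i_p)}Q_{i_1}\cdots Q_{i_q}\,du. \tag{H}$$

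**Lemma 3.1.** *Assume* (H) *and $\int_0^{\alpha(0)}Q^2\,du<\infty$. Then, for $2\le q\le4$ and $i<q$,*
$$\rho_q\ll\int_0^{\alpha(k_i-k_{i+1})}Q_{k_1}\cdots Q_{k_q}\,du.$$

**Proof.** The case $q=2$ is contained in (H), and it gives $\mathbb EU_k^2\ll1$. Write $y_j=x_{t_j}$. For $q=3$ and then $q=4$, use the identities
$$\begin{array}{lll}
i=1:&Z_3=y_3y_2y_1-y_3\mathbb E(y_2y_1),&Z_4=y_4y_3y_2y_1-y_4y_3\mathbb E(y_2y_1)-y_4\mathbb EZ_3;\\
i=2:&Z_3=y_3(y_2y_1)^\circ,&Z_4=y_4y_3(y_2y_1)^\circ-y_4\mathbb EZ_3;\\
i=3:&&Z_4=y_4(y_3y_2y_1)^\circ-y_4y_3\mathbb E(y_2y_1).
\end{array}$$
Each term contains a product to which (H) applies at the $i$th gap, or the expectation of such a product, or $\mathbb EZ_3$, whose modulus is at most $\rho_3$. The remaining factor, if any, is bounded in $\mathbb L^1$. Missing factors $Q_k$ may be inserted because $Q_k\ge1$. □

**Proposition 3.2.** *Assume that $I<\infty$ and that* (H) *holds with $Q_k=Q\wedge a_{\sqrt{n-k+1}}$. Then $|v'|\ll1$, and* (G) *holds with $K\ll1$.*

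**Proof.** If $u<\alpha(k_i-k_{i+1})$, then $\delta_i<k_i-k_{i+1}+1\le N(u)$. Lemma 3.1, applied at the largest of the gaps $k_i-k_{i+1}$, therefore gives
$$\rho_q\ll\int_0^\infty\mathbf 1_{\delta_1,\dots,\delta_{q-1}<N(u)}\,Q_{k_1}\cdots Q_{k_q}\,du. \tag{3.4}$$
When (3.4) is integrated, a free gap contributes at most $N$. A gap restricted to $[0,l]$ contributes at most $N\wedge l$, and a gap restricted to $(l,\infty)$ at most $N\mathbf 1_{N>l}$. In particular,
$$\int\rho_2+\int\delta_1\rho_2+\int\rho_3\ll I. \tag{3.5}$$

It follows that $|v'|\ll1$. For any smooth $\psi$ with bounded second derivative, (3.2) also gives
$$\Big|\frac d{dt}\mathbb E\psi(W_t)\Big|=|\mathbb E(x_t\psi'(W_t))|\le\|\psi''\|_\infty\int\rho_2\ll\|\psi''\|_\infty. \tag{3.6}$$

Now fix $t$ and $\varphi\in\mathcal C_r$, where $r=r(t)$. Put $a=a_r$, and use (3.3) with $l=l_r\le r$.

*The main terms.* By (3.6) with $\psi=\varphi''$, and (3.5),
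$$\big|J_1-\tfrac12v'(t)\mathbb E\varphi''(W_t)\big|\ll r^{-3}\int\delta_1\rho_2\ll r^{-3}.$$
In $J_2$ we have $t-t_3\le2r$. So (3.6) with $\psi=\varphi'''$, and (3.5), give
$$|J_2|\ll|\mathbb E\varphi'''(W_t)|+r^{-3}.$$

*The remainders.* If $\delta_1\le l$, then $n-k_i+1\le r^2/4+r\le r^2$ for $i=1,2$. Hence $Q_{k_1}$ and $Q_{k_2}$ are at most $Q\wedge a$, and (3.4) yields
$$|J_3|\ll r^{-1}\int NQ^2\,\mathbf 1_{N>l}\,du,$$
$$|J_4|\ll r^{-2}\int NQ^2\,(N\wedge l)(Q\wedge a)\,\mathbf 1_{N>l}\,du,$$
$$|J_5|\ll r^{-3}\int NQ^2\,(N\wedge l)^2(Q\wedge a)^2\,du.$$
Now $(N\wedge l)(Q\wedge a)\le R\wedge r$. Also, $N(u)>l$ forces $u<w_r$, that is, $R(u)>r$. So each of the three right sides is at most $r^{-3}\int NQ^2(R\wedge r)^2\,du$.

This proves the inequality (G) with
$$\varepsilon(t)=Cr^{-3}\Big(1+\int NQ^2(R\wedge r)^2\,du\Big).$$
Since
$$\int_0^nr^{-3}(R\wedge r)^2\,dt\le\frac12\int_0^\infty r^{-2}(R\wedge r)^2\,dr=R, \tag{3.7}$$
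we obtain $\int_0^n\varepsilon(t)\,dt\ll1+\int NQ^2R\,du=1+I$. □

### 3.4. End of the proof

We choose $\alpha$, $Q$ and $(U_k)$ so that Propositions 3.2 and 3.1 apply. As $|v'|\ll1$, it is enough to check (V) at integer times. We shall use the identity
$$I=\sum_{j\ge0}(2j+1)\int_0^{\alpha(j)}Q^3\,du.$$
We shall also use the fact that, if $\sum_jj|\mathbb E(X_0X_j)|<\infty$, then
$$|\mathbb ES_k^2-k\sigma^2|=2\Big|\sum_{j\ge1}(j\wedge k)\mathbb E(X_0X_j)\Big|\ll1. \tag{3.8}$$

**Proof of Theorem 2.1 under (a).** Take $U_k=X_k$, $Q=1$ and $\alpha(j)=\max_{1\le p<q\le4}\theta_{p,q}(j)$. Then $I<\infty$, and (H) holds by definition. Since $|\mathbb E(X_0X_j)|\le\alpha(j)$, the series defining $\sigma^2$ converges absolutely, and (3.8) gives (V). □

**Proof of Theorem 2.1 under (b).** Take $Q=1+Q_*$, $\alpha(0)=1$ and $\alpha(j)=\alpha_{3,\xi}(j)\le1$ for $j\ge1$. As $Q_*$ is nonincreasing and nonzero,
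$$\alpha(j)\le\int_0^{\alpha(j)}Q_*^3\,du\Big/\int_0^1Q_*^3\,du.$$
So (2.1) implies $I<\infty$. Lemma A.1 gives $|\mathbb E(X_0X_j)|\ll\int_0^{\alpha(j)}Q^2\,du$. Hence the series defining $\sigma^2$ converges absolutely and (3.8) holds.

Let $\chi_a(y)=(y\wedge a)\vee(-a)$ and
$$X_k(a)=\big(\chi_a(f_1(\xi_k))-\chi_a(f_2(\xi_k))\big)^\circ.$$
The levels $a_r$ are finite, and both $\chi_a$ and $y\mapsto y-\chi_a(y)$ are nondecreasing. For $a=a_r$ we therefore have the following two facts.

(i) $X_k(a)$ is a difference of two monotone functions $V$ of $\xi_k$ with $Q_{|V|}\ll Q\wedge a$. The centering constants are absorbed because $Q\wedge a\ge1$.

(ii) $X_k-X_k(a)$ is a difference of two variables $V^\circ$, where $V$ is a monotone function of $\xi_k$ with $Q_{|V|}\le(Q_*-a)_+\le Q\mathbf 1_{R>r}$.

Set $U_k=X_k(a_{\sqrt{n-k+1}})$. By (i) and Lemma A.1, (H) holds with the functions $Q_k$ of Proposition 3.2. By (ii),
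$$\|S_n-W_n\|_1\ll\sum_{m\ge1}\int Q\mathbf 1_{R^2>m}\,du\le\int QR^2\,du=I. \tag{3.9}$$

It remains to check (V). For $i\le j$, write $X_iX_j-U_iU_j=(X_i-U_i)X_j+U_i(X_j-U_j)$. Then (i), (ii) and Lemma A.1 give
$$|\mathbb E(X_iX_j)-\mathbb E(U_iU_j)|\ll\int_0^{\alpha(j-i)}Q^2\mathbf 1_{R^2>n-j+1}\,du.$$
Summing over $i\le j$ and $k<j\le n$, we find
$$\big|v(n)-v(k)-(\mathbb ES_n^2-\mathbb ES_k^2)\big|\ll\int NQ^2\big(R^2\wedge(n-k)\big)\,du\le I\sqrt{n-k}.$$
Together with (3.8), this proves (V). Hence $d_1(W_n,\sigma\sqrt n\,Y)\ll1$, and (3.9) completes the proof. □

## 4. Proof of Theorem 2.2

We may assume $\sigma>0$. We apply Proposition 3.1 with $U_k=X_k$. Here $v(t)=\sigma^2(\lfloor t\rfloor+(t-\lfloor t\rfloor)^2)$, so (V) holds.

Let $k-1<t<k$ and $\varphi\in\mathcal C_r$. By (3.2) and the martingale property,
$$\mathbb E(x_t\psi'(W_t))=\int_{k-1}^t\mathbb E(X_k^2\psi''(W_s))\,ds.$$
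Thus $|\frac d{dt}\mathbb E\psi(W_t)|\ll\|\psi''\|_\infty$, as in (3.6). The left side of (G) is then
$$\ll r^{-3}+\sup_{k-1<s<t}|\operatorname{Cov}(X_k^2,\varphi''(W_s))|. \tag{4.1}$$

Let $(V_i)$ be a stationary, centered, adapted sequence in $\mathbb L^4$, and let $G_j=(V_j^2)^\circ$. For an integer $L$ with $1\le L\le3r$, put
$$s_0=(k-L)\vee0,\qquad\widetilde W_u=W_{s_0}+\int_{s_0}^uV_{\lceil y\rceil}\,dy.$$
Apply (3.2) twice to $\widetilde W$, starting from $s_0$. The boundary terms vanish if $s_0=0$. By stationarity,
$$|\operatorname{Cov}(G_k,\varphi''(\widetilde W_s))|\le B_0\sup_{s_0\le u\le t}|\mathbb E\varphi'''(\widetilde W_u)|+\frac{B_1}r+\frac{B_2}{r^2}+\frac{B_3}{r^3}, \tag{4.2}$$
where
$$B_0=\sum_{j\ge0}|\mathbb E(V_0G_j)|,\qquad B_1=\|E_0G_L\|_1,$$
$$B_2=\sum_{i=1}^L\|E_0(V_iG_L)^\circ\|_1,\qquad B_3=\sum_{0\le i\le j<L}\|V_0E_0(V_iG_j)^\circ\|_1.$$
Note also that $|\mathbb E\varphi'''(W_u)-\mathbb E\varphi'''(W_t)|\ll r^{-3}$ for $s_0\le u\le t$.

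**Proof under (a).** Take $V=X$ and $L=\lfloor r\rfloor$, so that $\widetilde W=W$. By (2.2), $B_0<\infty$. Put
$$\beta_j=\sum_{i=0}^j\|(|X_0|\vee1)E_0(X_iG_j)^\circ\|_1.$$
Then $B_2\le\beta_L$ and $B_3\le\sum_{j<L}\beta_j$. Since $dt=-\frac12r\,dr$, the last three terms of (4.2) have an integral over $[0,n]$ which is
$$\ll\sum_{j\ge1}\|E_0G_j\|_1+\sum_{j\ge0}\frac{\beta_j}{j+1}.$$
The first series converges by (2.2), and $\beta_0,\beta_1$ are finite.

Let $j\ge2$. For $i\ge\lfloor j/2\rfloor$ we have $E_0(X_iG_j)^\circ=E_0(X_iX_j^2)^\circ$, so these terms of $\beta_j$ are covered by (2.3). For $i<\lfloor j/2\rfloor$, set $h=j-i>i$. Conditioning on $\mathcal M_i$ shows that the $i$th term is
$$\ll\|X_{-i}X_0E_0G_h\|_1+\|X_0E_0G_h\|_1.$$
These terms, weighted by $1/h$ and summed over $0\le i<h$ and $h\ge1$, have a finite sum by (2.2). Hence (G) holds. □

**Proof under (b).** Define $\alpha$ and $Q$ as in the proof of Theorem 2.1(b). The hypothesis now gives $\int NQ^3\,du<\infty$. Write $w,l,a$ for $w_r,l_r,a_r$, and take
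$$V_i=X_i(a),\qquad L=2l+1,\qquad\eta=\int_0^wQ^2\,du.$$
Then $\alpha(l)\le w$. Also $La\le3r$, because $la\le r$ and $a=1$ when $l=0$.

By (ii), $\|X_0-V_0\|_1\ll\eta/a$ and $\|X_0-V_0\|_2^2\ll\eta$. Since $|V_0|\le4a$, we get
$$\|X_k^2-V_k^2\|_1\ll\eta,\qquad|G_k|\ll a^2,\qquad\|W_u-\widetilde W_u\|_1\ll L\eta/a.$$
Replacing the covariance in (4.1) by that in (4.2) therefore costs $\ll\eta/r+La\eta/r^2\ll\eta/r$. The same bound holds for replacing $\mathbb E\varphi'''(\widetilde W_u)$ by $\mathbb E\varphi'''(W_u)$.

By (i) and Lemma A.1, the sequence $(V_i)$ satisfies (H) with $Q_k=Q\wedge a$. Thus $B_0\ll\int NQ^3\,du$. Lemma A.1, with first factor equal to 1, also gives $B_1\ll\eta$.

Consider the $i$th term of $B_2$. If $i\ge l$, write $(V_iG_L)^\circ=(V_iV_L^2)^\circ-\mathbb E(V_0^2)V_i$. If $i<l$, then $L-i\ge l$, and we bound the term by $2\|V_iE_iG_L\|_1$. In both cases Lemma A.1 shows that it is $\ll\int_0^w(Q\wedge a)^3\,du\le a\eta$. Hence $B_2\ll r\eta$.

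Finally, Lemma 3.1 with $q=4$ and $k_1=k_2$ gives
$$B_3\ll\int(N\wedge L)^2(Q\wedge a)^4\,du\ll\int Q^2(R\wedge r)^2\,du.$$
As $R>r$ on $[0,w)$, the last integral is at least $r^2\eta$. So (G) holds with
$$\varepsilon(t)=Cr^{-3}\Big(1+\int Q^2(R\wedge r)^2\,du\Big).$$
By (3.7), $\int_0^n\varepsilon(t)\,dt\ll1+\int NQ^3\,du$. □

## Appendix

Let $\alpha(0)=1$ and $\alpha(j)=\alpha_{3,\xi}(j)$ for $j\ge1$.

**Lemma A.1.** *Let $1\le p<q\le4$ and $i_1\le\cdots\le i_q$. Let $V_m=h_m(\xi_{i_m})\in\mathbb L^q$, with each $h_m$ monotone. Then, for a numerical constant $C$,*
$$\big\|V_1\cdots V_pE_{i_p}(V_{p+1}\cdots V_q)^\circ\big\|_1\le C\int_0^{\alpha(i_{p+1}-i_p)}Q_{|V_1|}\cdots Q_{|V_q|}\,du.$$

**Proof.** The positive and negative parts of a monotone function are monotone, so we may assume $h_m\ge0$. Put $\alpha=\alpha(i_{p+1}-i_p)$ and $F_m=\{V_m>y_m\}$. Since $V_m=\int_0^\infty\mathbf 1_{F_m}\,dy_m$, the left side is at most $\int_{\mathbb R_+^q}\beta(y)\,dy$, where
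$$\beta(y)=\big\|\mathbf 1_{F_1\cap\cdots\cap F_p}E_{i_p}(\mathbf 1_{F_{p+1}}\cdots\mathbf 1_{F_q})^\circ\big\|_1.$$
Clearly $\beta\le2\mathbb P(F_m)$ for every $m$.

We claim that $\beta\le64\alpha$. This is trivial if $i_{p+1}=i_p$, so suppose $i_{p+1}>i_p$. The event $F_m$ says that $\xi_{i_m}$ lies in a half-line, possibly empty or equal to $\mathbb R$. By dominated convergence, we may suppose that $\mathbf 1_{F_m}$ is $\mathbf 1_{\xi_{i_m}\le z_m}$ or $1-\mathbf 1_{\xi_{i_m}\le z_m}$.

Expand $\mathbf 1_{F_{p+1}}\cdots\mathbf 1_{F_q}$, merge the indicators having the same time index, and write each indicator as its mean plus its centered version. This gives at most 64 terms with coefficients in $[-1,1]$. Each term is a constant or a product of at most three centered indicators at distinct times. The claim now follows from stationarity and Definition 2.2.

Consequently
$$\beta(y)\le64\min\big(\alpha,\mathbb P(F_1),\dots,\mathbb P(F_q)\big)=64\int_0^\alpha\prod_{m=1}^q\mathbf 1_{u<\mathbb P(V_m>y_m)}\,du.$$
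To conclude, integrate in $y$ and use $\int_0^\infty\mathbf 1_{u<\mathbb P(V_m>y_m)}\,dy_m=Q_{V_m}(u)$. □
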